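\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{.88\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title[Real rank zero and regular rings]
{Monoids of real rank zero $C^*$-algebras\\ that come from no regular ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 16E50, 19K14, 46L80.
Secondary: 03E05, 06F20, 20M18.}
\keywords{von Neumann regular ring; real rank zero;
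realization problem; dimension group; Boolean inverse semigroup.}

\begin{abstract}
The finitely generated projective modules over a von Neumann regular
ring, or over a $C^*$-algebra of real rank zero, form a refinement
monoid. The two classes are known to realize the same dimension groups
up to cardinality $\aleph_1$. We show that at $\aleph_2$, each realizes
a dimension group that the other does not. In particular, the monoid of
a real rank zero $C^*$-algebra need not be that of any regular ring.

Outside the class of dimension groups this happens sooner. We construct
such an algebra, of stable rank one, whose monoid has cardinality
$\aleph_1$. Hence an interpolation group with order-unit of that
cardinality need not be $K_0$ of a unit-regular ring. No set-theoretic
hypotheses beyond ZFC are used.

A side result is that $\aleph_1$ is the least cardinality of a conical
refinement monoid that is not the type monoid of a Boolean inverse
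semigroup.
\end{abstract}
\maketitle

\section{Background}\label{S.bkgd}

For a ring $R$, let $V(R)$ be the commutative monoid of isomorphism
classes $[P]$ of finitely generated projective right $R$-modules, under
direct sum. For a $C^*$-algebra this is also the monoid of
Murray--von Neumann classes of projections in its matrix algebras. In a
commutative monoid we write $a\leq b$ if $a+c=b$ for some $c$, and call
$u$ an \emph{order-unit} if every element is $\leq$ a multiple of $u$.
Our rings will be unital. Since all our monoids have order-units,
allowing nonunital rings would change nothing, as one sees by passing to
a corner of a matrix ring.

Suppose $R$ is (von Neumann) \emph{regular}, so that each $x\in R$ has an
inner inverse, an element $y$ with $xyx=x$. Then $V(R)$ is
\emph{conical} ($a+b=0$ implies $a=b=0$) and has \emph{refinement} (any
two decompositions of an element as a sum have a common refinement). The
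same is true for $C^*$-algebras of real rank zero, and more generally for
exchange rings, a class containing both \cite{AGOP}. The
\emph{realization problem} for each of these classes asks which monoids
occur; see \cite{Ara}, \cite{AG}, and, for the present state of the
subject, \cite{ABCPV}. Its counterpart for the ordered groups $K_0(R)$ of
regular rings is \cite[Open Problem~29]{KG}.

How do the answers for regular rings and for real rank zero algebras
compare? One difference is easy to find. The monoid
$\langle p,s\mid p+s=p\rangle$ comes from a regular ring \cite{AB}. But a
real rank zero algebra with this monoid, and with $[1]=p$, would be the
unitization of an algebra of compact operators, where $p+s\neq p$.
\emph{Does every monoid that comes from a real rank zero algebra also
come from a regular ring?} To our knowledge, this has not been decided
before, in any cardinality.

Most of what is known concerns \emph{dimension groups}, the directed,
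unperforated ordered abelian groups with Riesz interpolation. By the work
of Elliott \cite{Ell} and of Goodearl and Handelman \cite{GH}, those of
cardinality $\leq\aleph_1$ are realized in both classes. Wehrung
\cite{W98}, \cite{W06} found dimension groups of cardinality $\aleph_2$
realized by no regular ring. In \cite{W13} he found one of cardinality
$\aleph_3$ that is realized by an exchange ring but in neither of the two
smaller classes, and he drew attention, in his list of open problems, to
the gap remaining at $\aleph_2$.

In \S\ref{S.turn} we answer the italicized question negatively, with a
dimension group of cardinality $\aleph_2$. In \S\ref{S.pack} we give a
dimension group of that cardinality with the opposite behavior, and
deduce that $\aleph_3$ can be lowered to $\aleph_2$ in the result just
quoted. In \S\S\ref{S.chain}--\ref{S.Cstar} we give up unperforation and
bring the first example down to $\aleph_1$. A digression,
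\S\ref{S.BIS}, treats inverse semigroups. The realization problem for
\emph{countable} monoids is not settled here.

The use of long chains in the arguments against regular rings echoes Bergman's
paper \cite{Berg}. He lets an operator shift along finite chains of every
length, and shows that in a suitable regular ring it has no inner inverse
satisfying a certain infinite family of relations, although each finite
subfamily can be satisfied. The reason is that any one candidate
determines a bound, and a chain longer than the bound defeats it. Below,
a proposed regular ring will likewise determine a bound, and a long chain
will defeat it. A $C^*$-algebra survives because it may make a small
error at each link.

\section{Finitely generated submodules}\label{S.sub}

Let $P$ be a finitely generated projective module over a regular ring,
and $L(P)$ the set of its finitely generated submodules. These are direct
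summands of $P$ \cite[Theorem~1.11]{KG}, so if $Y\subseteq Y'$ are two of
them, $Y'/Y$ is finitely generated projective. Thus for
$Y\subseteq Y'\subseteq Y''$ and $Z$ in $L(P)$, and
$x\in\mathrm{End}(P)$, we have $x(Y+Z)=xY+xZ$, and
\begin{equation}\label{d.add}
[Y''/Y]=[Y''/Y']+[Y'/Y],
\end{equation}
\begin{equation}\label{d.quot}
[(Y'+Z)/(Y+Z)]\leq[Y'/Y],\qquad [xY'/xY]\leq[Y'/Y].
\end{equation}
From the definition of the monoid we also have
\stmt{d.split}{If $[P]=c_1+\dots+c_n$, then $P$ is a direct sum of
submodules of classes $c_1,\dots,c_n$. Summands of the same class are
isomorphic.}

Suppose $Y_i\subseteq Y_i'$ $(1\leq i\leq n)$ lie in $L(P)$. Replacing
one $Y_i$ at a time by $Y_i'$, we get from \eqref{d.add} and
\eqref{d.quot}
\begin{equation}\label{d.sum}
\textstyle\bigl[\sum_i Y_i'\big/\sum_i Y_i\bigr]\leq\sum_i[Y_i'/Y_i].
\end{equation}
For arbitrary $Y,W,Z\in L(P)$, the chain
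$Z\subseteq W+Z\subseteq Y+W+Z$ similarly gives a triangle inequality,
\begin{equation}\label{d.tri}
[(Y+Z)/Z]\leq[(Y+W)/W]+[(W+Z)/Z].
\end{equation}

We write $\N=\{0,1,2,\dots\}$.

\section{Projections can turn slowly \dots}\label{S.turn}

Let $r(t)\in M_2(\CC)$ be the orthogonal projection onto the line through
$(\cos t,\sin t)$. In the chain $r(0),r(\theta),r(2\theta),\dots,
r(\pi/2)$, with $\theta$ small, neighbors are nearly equal while the ends
are orthogonal. We shall build an algebra containing many such chains. In
a regular ring with the same monoid, ``nearly equal'' will have to become
``equal'', which is transitive.

The set $\{0\}\cup\{r(t)\mid t\in\mathbb{R}\}$ is compact and metrizable,
so we may fix a continuous map of the Cantor set $\Theta$ onto it. Let
$\Omega=\Theta^{\omega_2}$. For $\xi<\omega_2$, let
$p_\xi\colon\Omega\to M_2(\CC)$ be the $\xi$-th coordinate followed by
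that map. We define
\stmt{d.A}{$A$ is the $C^*$-subalgebra of $C(\Omega,M_2(\CC))$ generated
by the scalar-valued functions and the projections $p_\xi$
$(\xi<\omega_2)$.}

\begin{lemma}\label{L.LF}
Every finite subset of $A$ can be approximated arbitrarily well from a
finite-dimensional $C^*$-subalgebra. Hence $A$ has real rank zero and
stable rank one, and $V(A)$ is the positive cone of the dimension group
$K_0(A)$. Its cardinality is $\aleph_2$.
\end{lemma}

\begin{proof}
Fix a finite subset of $A$ and $\varepsilon>0$. For $z\in\Omega$, the
algebra $A(z)\subseteq M_2(\CC)$ of values at $z$ is spanned by a system
of matrix units. Lift these to $A$. On a sufficiently small clopen
neighborhood $U$ of $z$, the lifts satisfy the matrix-unit relations as
nearly as we wish, so by the usual functional calculus they can be
perturbed slightly to matrix units in $1_UA\subseteq A$. For $U$ small
enough, the restrictions to $U$ of the given elements lie within
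$\varepsilon$ of the span of these. Finitely many such $U$ cover
$\Omega$. Shrinking them to a clopen partition and taking the direct sum
of the restricted algebras, we get the first assertion.

It follows that $A$ is a directed union of separable subalgebras with the
same approximation property. These are AF \cite[Theorem~2.2]{Brat}, which
gives the second assertion. Finally, $A$ has a dense subset of
cardinality $\aleph_2$, and the $\aleph_2$ clopen subsets of $\Omega$
give distinct elements of $V(A)$.
\end{proof}

To fit a long chain into $\Omega$ we will use the next fact. A
\emph{pair} means a two-element set, and a \emph{cycle} has distinct
vertices.

\begin{lemma}\label{L.cycle}
Suppose each pair $e\subseteq\omega_2$ is assigned a finite set
$F(e)\subseteq\omega_2$ and a positive integer $k(e)\geq|F(e)|$. Then for
some $k$ there is a cycle with $2k+2$ vertices in $\omega_2$ such that,
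for each of its edges $e$, we have $k(e)=k$, and $F(e)$ contains no
vertex of the cycle outside $e$.
\end{lemma}

\begin{proof}
Put $N(k)=k(2k+2)^2+2$. For each $\eta$ with
$\omega_1\leq\eta<\omega_2$, the function $\xi\mapsto k(\{\xi,\eta\})$ on
$\omega_1$ takes some value $k_\eta$ infinitely often. Choose a set
$S_\eta\subseteq\omega_1$ of $N(k_\eta)$ elements where it has that
value. There are only $\aleph_1$ possibilities for $(k_\eta,S_\eta)$, so
one of them, $(k,S)$, occurs for infinitely many $\eta$. Let $S'$ consist
of $N(k)$ such $\eta$.

Choose at random a sequence of $k+1$ distinct elements of $S$, and
independently one of $k+1$ distinct elements of $S'$, and interleave them
to form a cycle. Each edge $e$ has $k(e)=k$. Given the endpoints of the
edge $e$ in a specified position, the vertex in any other specified
position is uniformly distributed over at least $N(k)-1$ values, so it
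lies in $F(e)$ with probability at most $k/(N(k)-1)$. There are fewer
than $(2k+2)^2$ choices of the two positions. So with positive
probability none of these events occurs.
\end{proof}

We are ready for our first result. The use of a triangle inequality
together with the combinatorics of $\aleph_2$ is due to Wehrung
\cite{W98}, \cite{W06}. What we add is a cycle whose length depends on
the ring being tested.

\begin{theorem}\label{T.A}
For the real rank zero $C^*$-algebra $A$ of \eqref{d.A}, there is no
regular ring $R$ with $V(R)\cong V(A)$. In fact, there is none with
$K_0(R)\cong K_0(A)$ as preordered groups.
\end{theorem}

\begin{proof}
Suppose first that $V(R)=V(A)$. Take a projective $R$-module $P$ of class
$[1_A]$, and, by \eqref{d.split}, submodules $P_\xi\in L(P)$ of classes
$[p_\xi]$. For $z\in\Omega$, rank at $z$ gives a homomorphism
$\rk_z\colon V(A)\to\N$, whose value on a fixed element is a locally
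constant function of $z$. Put
\[
d_z(\xi,\eta)=\rk_z[(P_\xi+P_\eta)/P_\xi]+\rk_z[(P_\xi+P_\eta)/P_\eta].
\]
This is locally constant in $z$, and by \eqref{d.tri} each $d_z$ is a
pseudometric on $\omega_2$.

Let $Z$ be the set of $z\in\Omega$ at which all the $p_\xi(z)$ commute.
We claim that
\begin{equation}\label{d.onZ}
d_z(\xi,\eta)=\mathrm{rank}\,(p_\xi(z)-p_\eta(z))\qquad(z\in Z).
\end{equation}
For such $z$, evaluation at $z$ is the direct sum of two characters
$\chi_1,\chi_2$ of $A$. These induce homomorphisms $V(A)\to\N$ with sum
$\rk_z$, each having value $1$ on $[P]$. So each $\chi_i$ takes only the
values $0$ and $1$ on $L(P)$. Being monotone and subadditive, it
satisfies $\chi_i[P_\xi+P_\eta]=\max(\chi_i[P_\xi],\chi_i[P_\eta])$. Thus
it contributes $|\chi_i(p_\xi)-\chi_i(p_\eta)|$ to $d_z(\xi,\eta)$, which
proves \eqref{d.onZ}.

For a pair $e=\{\xi,\eta\}$, let $W_e$ be the set of $z\in\Omega$ such
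that
\stmt{d.W}{either $\|p_\xi(z)-p_\eta(z)\|\leq\frac12$ and
$d_z(\xi,\eta)\neq0$,\\ or $p_\xi(z)+p_\eta(z)=1$ and
$d_z(\xi,\eta)=0$.}
This set is closed. It is disjoint from $Z$, by \eqref{d.onZ} and the
fact that distinct commuting projections are at distance $1$. Now $Z$ is
the intersection of the downward directed family of closed sets
\[
Z(F,k)=\{z\mid\|p_\alpha(z)p_\beta(z)-p_\beta(z)p_\alpha(z)\|\leq1/k
\text{ for all }\alpha,\beta\in F\},
\]
where $F\subseteq\omega_2$ is finite and $k\geq2$. By compactness, $W_e$
is disjoint from one of these, $Z(F(e),k(e))$. Increasing $k(e)$, we may
assume $k(e)\geq|F(e)|$.

Take $k$ and a cycle $v_0,\dots,v_{2k+1}$ as in Lemma~\ref{L.cycle}. Let
$\theta=\pi/(4k+2)$, so that $\theta<1/k\leq\frac12$. Choose
$z\in\Omega$ with $p_{v_i}(z)=r(i\theta)$ for all $i$, and $p_\xi(z)=0$
for all other $\xi$. For consecutive $i$, both the difference and the
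commutator of these projections have norm at most $\sin\theta<1/k$. For
the closing edge we have $p_{v_0}(z)+p_{v_{2k+1}}(z)=1$. If $e$ is any
edge, then $p_\alpha(z)=0$ for $\alpha\in F(e)\setminus e$. Hence
$z\in Z(F(e),k(e))$, and so $z\notin W_e$. By \eqref{d.W},
\[
d_z(v_i,v_{i+1})=0\quad(0\leq i\leq2k),\qquad d_z(v_0,v_{2k+1})\neq0,
\]
contradicting the triangle inequality.

Now suppose only that $K_0(R)\cong K_0(A)$. This gives a surjection
$V(R)\to V(A)$. Let $I$ be the ideal of those $x\in R$ for which $[xR]$
maps to $0$. By \cite[Proposition~1.4]{AGOP}, our map is a composite of
surjections $V(R)\to V(R/I)\to V(A)$, of which the second sends nonzero
elements to nonzero elements. Each nonzero element of $V(A)$ has positive
rank somewhere, and the ranks of the image of $[R]$ are bounded. So there
is a bound on the number of terms in a direct sum of pairwise isomorphic
nonzero right ideals of $R/I$. By
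\cite[Theorem~7.2, Corollary~7.11 and Theorem~4.5]{KG}, $R/I$ is
unit-regular and $V(R/I)$ is cancellative. Modules with the same class in
$K_0(R)$ are stably isomorphic, and hence become isomorphic over $R/I$.
Thus $V(R/I)\cong V(A)$, which we have seen to be impossible.
\end{proof}

Farah and Katsura \cite{FK} showed that a $C^*$-algebra with the
approximation property of Lemma~\ref{L.LF} need not be AF, in the sense
of being a direct limit of finite-dimensional algebras. An AF algebra has
the same $K_0$ as the corresponding algebraic direct limit, which is a
regular ring. So our algebra $A$ does not even have the ordered
$K_0$-group of an AF algebra.

\section{\dots\ but idempotents can be packed more tightly}\label{S.pack}

For an example in the other direction, we need something that idempotents
can do and projections cannot do even approximately. We take it from
Haemers' work \cite{Hae} on the Shannon capacity of graphs.

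Let $\Lambda$ be the set of $27$ lines on a smooth complex cubic surface.
Each meets $10$ of the others and is skew to $16$. The adjacency matrix
$N$ of the relation ``meets'' is that of a strongly regular graph with
parameters $(27,10,1,5)$, so its eigenvalues are $10,1,-5$, with
multiplicities $1,20,6$. The adjacency matrix $N'$ of the relation ``is
skew to'' therefore has eigenvalues $16,-2,4$.

\begin{lemma}\label{L.27}
\textup{(i)} For any field $K$ there are rank-one idempotents
$e_v\in M_7(K)$ $(v\in\Lambda)$ with $e_ve_w=0$ whenever $v$ and $w$ are
skew.

\textup{(ii)} There are no rank-one projections $p_v\in M_7(\CC)$
$(v\in\Lambda)$ with $\|p_vp_w\|<1/6$ whenever $v$ and $w$ are skew.
\end{lemma}

\begin{proof}
The integer matrix $1-N$ has rank $7$ over $\Q$, hence rank at most $7$
over $K$. So its $(v,w)$ entry can be written $f_vu_w$, for rows $f_v$
and columns $u_w$ of length $7$. The matrices $e_v=u_vf_v$ satisfy~(i).

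Given projections as in (ii), the numbers
\[
\mathrm{tr}\bigl((p_v-\tfrac17)(p_w-\tfrac17)\bigr)
=\mathrm{tr}(p_vp_w)-\tfrac17=\|p_vp_w\|^2-\tfrac17
\]
form a Gram matrix. Since $N'+2$ is also positive semidefinite, the
product of these two matrices has nonnegative trace. But that trace is at
most
$27\,(2\cdot\frac67+16(\frac1{36}-\frac17))=27\,(\frac49-\frac47)<0$.
\end{proof}

Fix $K$ and the $e_v$, and put $e_0=0$. For $S\subseteq\Lambda$, let
$R_S=K+\sum_{v\in S}Ke_v$ if the lines in $S$ are pairwise skew, and
$R_S=M_7(K)$ otherwise. Each $R_S$ is a finite product of matrix algebras
over $K$, and $R_S$ increases with $S$. For a point $z$ of the compact
space $\Omega'=(\Lambda\cup\{0\})^{\omega_2}$, let $S(z)$ be the set of
lines occurring among its coordinates. Note that $S(z')\supseteq S(z)$
for all $z'$ near $z$. We define
\stmt{d.R}{$R$ is the algebra of locally constant functions
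$f\colon\Omega'\to M_7(K)$ such that $f(z)\in R_{S(z)}$ for all $z$.}

\begin{theorem}\label{T.R}
The algebra $R$ of \eqref{d.R} is locally matricial, and in particular
regular. The monoid $V(R)$ is the positive cone of a dimension group of
cardinality $\aleph_2$, and is not isomorphic to $V(B)$ for any
$C^*$-algebra $B$ of real rank zero.
\end{theorem}

\begin{proof}
Given finitely many elements of $R$, each point $z$ has a clopen
neighborhood on which they are constant and $S(z')\supseteq S(z)$. By
compactness they lie in a subalgebra $\prod_i1_{U_i}R_{S(z_i)}$ of $R$,
where the $U_i$ form a finite clopen partition. So $R$ is locally
matricial, and $V(R)$ is the positive cone of a dimension group. There
are $\aleph_2$ such subalgebras and $\aleph_2$ clopen sets, which gives
the cardinality. We also see that evaluation at $z$ maps $R$ onto
$R_{S(z)}$.

Suppose $V(B)=V(R)$ with $B$ of real rank zero. Passing to a corner of a
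matrix algebra, we may assume $[1_B]=[1_R]$. As before, rank at $z$ gives
a homomorphism $\rk_z\colon V(R)\to\N$, locally constant in $z$ on each
element. Let $I_z$ be the closed ideal of $B$ generated by the
projections $p$ with $\rk_z[p]=0$. By
\cite[Proposition~1.4 and Theorem~7.2]{AGOP}, both $V(B/I_z)$ and
$V(R_{S(z)})$ are the quotient of our monoid by the order-ideal
$\rk_z^{-1}(0)$. Hence the identity of $B/I_z$ is a finite sum of minimal
projections. In a real rank zero algebra, the corner of a minimal
projection is $\CC$. So
\stmt{d.fibre}{$B/I_z$ is a product of complex matrix algebras of the
same sizes as the factors of $R_{S(z)}$, and each element of
$V(B)=V(R)$ has the same rank in corresponding factors.}

We also note that for $b\in B$ and $\varepsilon>0$,
\stmt{d.usc}{the set of $z$ such that $\|b+I_z\|<\varepsilon$ is open.}
Indeed, at such a point $z$, the element $b$ is within $\varepsilon$ of
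the ideal generated by finitely many projections killed by $\rk_z$, and
these are killed by $\rk_{z'}$ for all $z'$ near $z$.

For $\xi<\omega_2$, choose a projection $p_\xi\in B$ having the same
class as the idempotent $z\mapsto e_{z_\xi}$ of $R$. Let $\xi\neq\eta$,
let $v,w$ be skew lines, and let $z$ have coordinates $v$ at $\xi$, $w$
at $\eta$, and $0$ elsewhere. Then $R_{S(z)}\cong K^3$, and
\eqref{d.fibre} shows that $p_\xi p_\eta\in I_z$. Applying \eqref{d.usc}
for each of the finitely many choices of $v$ and $w$, we get a finite set
$F(\{\xi,\eta\})\subseteq\omega_2\setminus\{\xi,\eta\}$ such that
\stmt{d.near}{$\|p_\xi p_\eta+I_z\|<1/6$ whenever $z_\xi$ and $z_\eta$
are skew lines and $z$ is $0$ on $F(\{\xi,\eta\})$.}

A theorem of Hajnal and M\'at\'e \cite{HM} (see also \cite[\S46]{EHMR})
says that for any map $F$ from pairs in $\omega_2$ to finite subsets of
$\omega_2$, there are arbitrarily large finite sets $H\subseteq\omega_2$
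with $F(e)\cap H\subseteq e$ for all pairs $e\subseteq H$. Take such a
set with $27$ elements $\xi_v$ $(v\in\Lambda)$. Let $z$ have coordinate
$v$ at each $\xi_v$, and $0$ elsewhere. By \eqref{d.fibre},
$B/I_z\cong M_7(\CC)$, and the images of the $p_{\xi_v}$ have rank one.
Then \eqref{d.near} contradicts Lemma~\ref{L.27}(ii).
\end{proof}

\begin{corollary}\label{C.gap}
Among the positive cones of dimension groups with order-unit of
cardinality $\aleph_2$, there is one realized by a real rank zero
$C^*$-algebra but by no regular ring, one realized by a regular ring but
by no real rank zero $C^*$-algebra, and one realized by an exchange ring
but in neither of those classes. In none of these statements can
$\aleph_2$ be lowered.
\end{corollary}

\begin{proof}
Use $A$, $R$ and $A\times R$. For the last, note that if a ring in either
class has monoid $M_1\times M_2$, then each $M_i$ is the monoid of a
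corner of it, which lies in the same class. The final assertion is the
consequence of \cite{Ell} and \cite{GH} recalled in \S\ref{S.bkgd}.
\end{proof}

\section{A chain that cannot stop}\label{S.chain}

To get below $\aleph_2$ we must leave the dimension groups. Consider a
relation $2a=2b+s$, and picture it as two ways of pairing off the points
of a set, the second of which leaves out one point. Start at that point
and follow the two pairings alternately. The path cannot end, since its
number of points would then be both even and odd. So a finite set of
operators produces an infinite chain. The next result sets this chain
against a finite piece that the same operators are forced to preserve.

Let $J=\omega_1\times\N$, and call $\{\delta\}\times\N$ the $\delta$-th
\emph{row} of $J$. ``Almost all'' will mean ``all but finitely many''.

\begin{proposition}\label{P.chain}
Let $M$ be a commutative monoid with an order-unit $u$ and elements
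$a,b,s$ such that $2a=2b+s$. Suppose there are homomorphisms
$g\colon M\to\overline M$ and $h_j\colon M\to[0,\infty]$ $(j\in J)$ with
the following properties.

\textup{(i)} The multiples $n\,g(s)$ $(n\in\N)$ are distinct, and every
element of $\overline M$ that is $\leq$ one of them is one of them.

\textup{(ii)} $h_j(s)\geq1$ for all $j$; and if $g(m)=g(m')$, then
$h_j(m)=h_j(m')$ for almost all $j$.

\textup{(iii)} For each $\delta<\omega_1$ we can write $u=c+c'$, where
$h_j(c)<\infty$ for all $j$ in the $\delta$-th row, and no nonzero
element of $\overline M$ is both $\leq$ a multiple of $g(c+s)$ and $\leq$
a multiple of $g(c')$.

Then $M$ is not isomorphic to $V(R)$ for any regular ring $R$.
\end{proposition}

\begin{proof}
Suppose $M=V(R)$, and take $P$ of class $2a$. By \eqref{d.split}, $P$ is
the direct sum of two isomorphic submodules, and also the direct sum of
two isomorphic submodules and a submodule $Y$ of class $s$. These
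decompositions give two systems of $2\times2$ matrix units $x_{ik}$ and
$y_{ik}$ in $\mathrm{End}(P)$, and an idempotent $e$ with image $Y$, such
that
\[
x_{11}+x_{22}=1=y_{11}+y_{22}+e.
\]
Let $X$ be the finite set consisting of $1$, $e$, and all the $x_{ik}$
and $y_{ik}$. Define an ascending chain in $L(P)$ by
\[
\textstyle Y_0=Y,\qquad Y_{l+1}=\sum_{x\in X}xY_l.
\]
By \eqref{d.quot} and \eqref{d.sum}, each $[Y_l]$ is $\leq$ a multiple of
$s$. So by (i), every $Z\in L(P)$ contained in some $Y_l$ has
$g[Z]=\nu(Z)\,g(s)$ for a unique $\nu(Z)\in\N$. We claim that
\begin{equation}\label{d.grow}
\nu(Y_{l+1})>\nu(Y_l)\qquad\text{for all }l.
\end{equation}

Suppose instead that $\nu(Y_{l+1})=\nu(Y_l)$. By \eqref{d.add} and
\eqref{d.quot}, we then have $\nu(xY_{l+1})=\nu(xY_l)$ for all $x\in X$.
As $x_{11}=x_{12}x_{22}x_{21}$ and $x_{21}Y_l\subseteq Y_{l+1}$, we get
\[
\nu(x_{11}Y_l)\leq\nu(x_{22}Y_{l+1})=\nu(x_{22}Y_l),
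\]
and by symmetry equality holds. In the same way,
$\nu(y_{11}Y_l)=\nu(y_{22}Y_l)$. Now both
\[
x_{11}Y_l\oplus x_{22}Y_l\qquad\text{and}\qquad
y_{11}Y_l\oplus y_{22}Y_l\oplus Y
\]
lie between $Y_l$ and $Y_{l+1}$. The first shows that $\nu(Y_l)$ is even,
and the second that it is odd. This proves \eqref{d.grow}.

By (ii) and \eqref{d.grow}, for each $l$ we have $h_j[Y_l]\geq l$ for
almost all $j$. The exceptional $j$, for all $l$ together, form a
countable set. So we can choose $\delta<\omega_1$ such that
\stmt{d.row}{$h_j[Y_l]\geq l$ for all $l$ and all $j$ in the $\delta$-th
row.}

Take $c,c'$ as in (iii) for this $\delta$. For some $n$ we have
$[P]\leq nc+nc'$, so by refinement and \eqref{d.split} we can write
$P=Q\oplus Q'$ with $[Q]\leq nc$ and $[Q']\leq nc'$. Put
$Q^+=Y+\sum_{x\in X}xQ\supseteq Q$. Then $[Q^+/Q]\leq[P/Q]\leq nc'$,
while $[Q^+/Q]\leq[Q^+]$, which is $\leq$ a multiple of $c+s$. By (iii),
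$g[Q^+/Q]=0$. So by (ii) there is a $j$ in the $\delta$-th row with
$h_j[Q^+/Q]=0$.

For this $j$, we show by induction that $h_j[(Y_l+Q)/Q]=0$ for all $l$.
The case $l=0$ holds because $Y\subseteq Q^+$. Since
$Y_{l+1}+Q^+=Y+\sum_{x\in X}x(Y_l+Q)$, we get from \eqref{d.tri},
\eqref{d.sum} and \eqref{d.quot} that
\begin{align*}
[(Y_{l+1}+Q)/Q]&\leq[(Y_{l+1}+Q^+)/Q^+]+[Q^+/Q]\\
&\leq|X|\,[(Y_l+Q)/Q]+[Q^+/Q],
\end{align*}
which gives the inductive step. Hence
$h_j[Y_l]\leq h_j[Q]\leq n\,h_j(c)<\infty$ for all $l$, contradicting
\eqref{d.row}.
\end{proof}

Before returning to $C^*$-algebras, let us give an application that can
be written down in a few lines. It shows that unperforation cannot be
omitted from the theorem of Goodearl and Handelman.

\begin{theorem}\label{T.group}
There is a torsion-free interpolation group $D$ with order-unit, of
cardinality $\aleph_1$, whose positive cone is not isomorphic to $V(R)$
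for any regular ring $R$. In particular, $D$ is not the ordered
$K_0$-group of a unit-regular ring.
\end{theorem}

\begin{proof}
Order $E_0=\Q\times\Z$ by declaring $(q,n)\geq0$ if $q>0$, or if $q=0$
and $n\in2\N$. To check interpolation, let $x_1,x_2\leq y_1,y_2$. If the
first coordinates of the $x_i$ are all less than those of the $y_k$, take
any element with first coordinate strictly between. Otherwise some $x_i$
and some $y_k$ have the same first coordinate. The $x_i$ with that first
coordinate then have second coordinates of equal parity, so they are
comparable, and the greatest of them interpolates.

Let $E$ be the group of pairs $(f,n)$, where $n\in\Z$ and
$f\colon\omega_1\cup\{\infty\}\to\Q$ satisfies $f(\delta)=f(\infty)$ for
almost all $\delta$. Declare $(f,n)\geq0$ if $f\geq0$ and
$(f(\infty),n)\geq0$ in $E_0$. This is a directed union of groups
$\Q^m\times E_0$, so it has interpolation. Give $\Q^2$ the lexicographic
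order, and for $j=(\delta,k)\in J$ define $\rho_j\colon E\to\Q^2$ by
\[
\rho_j(f,n)=\bigl(f(\delta),\ k(f(\infty)-f(\delta))+n\bigr).
\]
If $(f,n)\geq0$, then $\rho_j(f,n)$ can be negative only when
$f(\delta)=0<f(\infty)$ and $kf(\infty)+n<0$. This happens for only
finitely many $j$.

Let $D\subseteq E\times(\Q^2)^J$, with the product order, consist of the
elements $(x,(y_j))$ such that $y_j=\rho_j(x)$ for almost all $j$. To
interpolate in $D$, choose an interpolant $x$ in $E$. Then $\rho_j(x)$
interpolates at almost all $j$, and at the other $j$ we use the total
order of $\Q^2$. Identify $x\in E$ with $(x,(\rho_j(x)))\in D$. Then
$u=b=(1,0)$, $a=(1,1)$ and $s=(0,2)$ lie in $D^+$, the element $u$ is an
order-unit, and $2a=2b+s$.

Let $g\colon D^+\to E^+$ be the projection. Let $h_j$ take
$(x,(y_j))$ to the second coordinate of $y_j$ if its first coordinate is
$0$, and to $\infty$ otherwise. Conditions (i) and (ii) of
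Proposition~\ref{P.chain} are immediate. For (iii), take
$c'=(1_{\{\delta\}},0)$ and $c=u-c'$. Their components at $(\delta,k)$
are $(1,-k)$ and $(0,k)$, and in other rows $(0,0)$ and $(1,0)$. So both
are positive, and $h_j(c)$ is finite in the $\delta$-th row. If
$(f,n)\in E^+$ lies below multiples of both $g(c+s)$ and $g(c')$, then
$f=0$, and $n,-n\in2\N$, so $(f,n)=0$. The proposition now applies. The
last assertion holds because $V(R)=K_0(R)^+$ for unit-regular $R$.
\end{proof}

The nearest earlier result that we know of at this cardinality is
Wehrung's construction \cite{W04} of a distributive semilattice that is
not the semilattice of finitely generated ideals of any unit-regular
ring. His obstruction also prevents that semilattice from arising from an
interpolation group with order-unit, so it does not give a group like $D$.

\section{A $C^*$-algebra of density $\aleph_1$}\label{S.Cstar}

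The last step in the proof of Proposition~\ref{P.chain} says that an
infinite chain cannot lie in a finite piece which the operators preserve.
It may well begin in a finite piece which they \emph{nearly} preserve.
The next lemma supplies operators of that kind. The connection it
exploits, between quasidiagonality and divisibility in $K$-theory, goes
back to L.\,G.~Brown; see \cite{BD}.

We write $\KK(H)$ for the compact operators on a Hilbert space $H$, and
$\mathcal{C}$ for the class of nuclear $C^*$-algebras with real rank
zero, stable rank one and $K_1=0$. This class contains $\KK(H)$ and is
closed under $c_0$-direct sums. It is also closed under extensions, since
an extension of algebras of real rank zero and stable rank one has the
same two properties if both boundary maps in $K$-theory vanish
\cite[3.14--3.15]{BP}, \cite[Proposition~4]{LR}.

\begin{lemma}\label{L.qd}
There are a separable Hilbert space $H$ and a separable unital algebra
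$C\in\mathcal{C}$ of operators on $H$, containing $\KK(H)$, such that

\textup{(i)} $C/\KK(H)\in\mathcal{C}$;

\textup{(ii)} if $s\in V(C)$ is the class of a rank-one projection, then
$2a=2b+s$ for some $a,b\in V(C)$;

\textup{(iii)} there are finite-rank projections $q_k$ $(k\in\N)$ on
$H\oplus H$, converging strongly to $1$, with
$\|q_k(x\oplus x)-(x\oplus x)q_k\|\to0$ for all $x\in C$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the closed unit disc, and $\Pi$ the real projective
plane, obtained from $\Delta$ by identifying opposite boundary points.
Let $\mathcal{T}$ be the Toeplitz algebra on $\ell^2$, with symbol map
$\sigma$, and put
\[
T_0=\{(t,f)\in\mathcal{T}\oplus C(\Delta)\mid
f(\zeta)=\sigma(t)(\zeta^2)\text{ for }|\zeta|=1\}.
\]
The two coordinate projections give extensions
\[
0\to C_0(\mathbb{R}^2)\to T_0\to\mathcal{T}\to0,\qquad
0\to\KK(\ell^2)\to T_0\to C(\Pi)\to0.
\]
Both $C_0(\mathbb{R}^2)$ and $\mathcal{T}$ have $K_0=\Z$ and $K_1=0$, so
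$K_0(T_0)\cong\Z^2$. By the second extension, the quotient of this group
by the class $s$ of a rank-one projection is
$K^0(\Pi)\cong\Z\oplus\Z/2\Z$. Hence $s$ is divisible by $2$ in
$K_0(T_0)$. Thus $2a'+m=2b'+s+m$ for some $a',b',m\in V(T_0)$, and
$a=a'+m$, $b=b'+m$ satisfy $2a=2b+s$.

Choose a sequence $(z_n)_{n\in\N}$ in $\Pi$ all of whose tails are dense.
Represent $T_0$ on $H_0=\ell^2\oplus\ell^2$ by
$(t,f)\mapsto t\oplus\diag(f(z_n))$, and let $T$ be the sum of the image
and $\KK(H_0)$. Then $T/\KK(H_0)\cong C(\Pi)$, so $T$ defines an element
of the Brown--Douglas--Fillmore group $\mathrm{Ext}(\Pi)$. By \cite{BDF},
this group is the odd $K$-homology of $\Pi$, namely $\Z/2\Z$, and its zero
element is the unitary equivalence class of an extension given by
diagonal operators. So in a suitable orthonormal basis of
$H_0\oplus H_0$, every operator $x\oplus x$ $(x\in T)$ is diagonal plus
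compact. The projections onto initial segments of this basis show that
(iii) holds for $T$ on $H_0$. It therefore also holds for
$C_n=M_{2^n}(T)$ on $H_n=H_0^{2^n}$.

Embed $C_n$ in $C_{n+1}$ by $x\mapsto\diag(x,x(z_n))$, where $x(z_n)$ is
the scalar matrix obtained by evaluating the image of $x$ in
$M_{2^n}(C(\Pi))$ at $z_n$. Embed $H_n$ as the first half of $H_{n+1}$.
The limit $C$ of the $C_n$ then acts faithfully on the completed union
$H$ of the $H_n$, each $H_n$ reduces $C_n$, and the limit of the ideals
$\KK(H_n)$ is $\KK(H)$. Statement (ii) is inherited from $T_0$. For
(iii), approximate finitely many given elements of $C$ and vectors of
$H\oplus H$ from some $C_n$ and $H_n\oplus H_n$, and use a projection on
$H_n\oplus H_n$ provided by the preceding paragraph. By separability this
yields a sequence $q_k$.

The quotient $C/\KK(H)$ is the limit of the algebras $M_{2^n}(C(\Pi))$
under the maps $f\mapsto\diag(f,f(z_n))$. Goodearl
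\cite[Theorems~3 and~9]{KG92} shows that such a limit, formed from
identity blocks and evaluations along a sequence with dense tails, has
stable rank one, and has real rank zero if the proportion of identity
blocks in the composite maps tends to $0$. Here that proportion is
$2^{-n}$. Since $K^1(\Pi)=0$, we get (i), and hence also
$C\in\mathcal{C}$.
\end{proof}

Let $B=\{x\oplus x\mid x\in C\}+\KK(H\oplus H)$. This is an extension of
$C/\KK(H)$ by the compact operators, so $B\in\mathcal{C}$. In the algebra
$\ell^\infty(J,B)$ of bounded $B$-valued functions on $J$, identify
$x\in C$ with the constant function $x\oplus x$. For $\delta<\omega_1$,
let $w_\delta$ be the projection with value $1-q_k$ at each $(\delta,k)$,
and value $0$ in all other rows. We define
\stmt{d.A1}{$A_1$ is the $C^*$-subalgebra of $\ell^\infty(J,B)$ generated
by $c_0(J,B)$, $C$, and the projections $w_\delta$ $(\delta<\omega_1)$.}

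\begin{theorem}\label{T.A1}
The unital $C^*$-algebra $A_1$ is nuclear, of real rank zero and of
stable rank one. The monoid $V(A_1)$ has cardinality $\aleph_1$, and is
not isomorphic to $V(R)$ for any regular ring $R$.
\end{theorem}

\begin{proof}
Let $\overline A=A_1/c_0(J,B)$. By Lemma~\ref{L.qd}(iii), the $w_\delta$
become pairwise orthogonal central projections in $\overline A$. For
$x\in C$, the norm of $w_\delta x$ in $\overline A$ is
$\limsup_k\|(1-q_k)(x\oplus x)\|=\|x+\KK(H)\|$. Hence
$w_\delta\overline A\cong C/\KK(H)$, and the ideal of $\overline A$
generated by the $w_\delta$ is a $c_0$-direct sum of copies of that
algebra. Each element of this ideal is represented by a function
supported on countably many rows, so the ideal meets $C$ trivially, and
the quotient by it is $C$. Thus $A_1$ is built by extensions from members
of $\mathcal{C}$, and lies in $\mathcal{C}$. It has a dense subset of
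cardinality $\aleph_1$ and has $\aleph_1$ orthogonal nonzero central
projections, so $|V(A_1)|=\aleph_1$.

We apply Proposition~\ref{P.chain} with $u=[1]$, with $a,b,s$ as in
Lemma~\ref{L.qd}(ii), with $g\colon V(A_1)\to V(\overline A)$ the natural
map, and with $h_j$ the rank, finite or infinite, of the value of a
projection at $j$.

The copy of $\KK(H)$ in $\overline A$ is annihilated by every $w_\delta$,
so it is an ideal of $\overline A$. Its monoid is $\N$, generated by
$g(s)$. This gives (i).

Clearly $h_j(s)=2$. If projections $p,p'$ over $A_1$ become equivalent
over $\overline A$, there is a matrix $v$ over $A_1$ such that $v^*v-p$
and $vv^*-p'$ have entries in $c_0(J,B)$. At almost all $j$ these
differences are small enough to make $p(j)$ and $p'(j)$ equivalent. This
gives (ii).

For (iii), take $c=[1-w_\delta]$ and $c'=[w_\delta]$. Then
$h_{(\delta,k)}(c)$ is the rank of $q_k$, which is finite. Since
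$w_\delta$ is central in $\overline A$ and annihilates $\KK(H)$, a
projection over $\overline A$ whose class is below a multiple of
$g(c+s)$ is annihilated by $w_\delta$. One whose class is below a
multiple of $g(c')$ is annihilated by $1-w_\delta$. Only $0$ has both
properties.
\end{proof}

The uncountability of the set of rows was used against regular rings just
once, in obtaining \eqref{d.row}, but we see no way to do without it.
This leaves

\begin{question}\label{Q.sep}
Is there a separable $C^*$-algebra of real rank zero whose monoid is not
that of any regular ring?
\end{question}

Such an algebra would be a counterexample to the countable realization
problem for regular rings. Our examples also have many ideals, which
prompts

\begin{question}\label{Q.simple}
Is there a simple $C^*$-algebra of real rank zero, of any density, whose
monoid is not that of any regular ring?
\end{question}

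\section{Digression: Boolean inverse semigroups}\label{S.BIS}

An \emph{inverse semigroup} is a semigroup in which each $x$ has exactly
one $x^*$ satisfying $xx^*x=x$ and $x^*xx^*=x^*$. One with zero is called
\emph{Boolean} if its idempotents form a generalized Boolean algebra and
any two elements $x,y$ with $x^*y=xy^*=0$ have a join. The \emph{type
monoid} of such a semigroup $S$ has generators $[e]$, for $e$ idempotent,
and relations $[0]=0$, $[x^*x]=[xx^*]$, and $[e\vee f]=[e]+[f]$ when
$ef=0$. Monoids of equidecomposability types for group actions are the
basic examples.

We recall some facts from \cite[Chapter~4]{W17}. Type monoids are conical
refinement monoids. Every countable conical refinement monoid is a type
monoid, and there are counterexamples of cardinality $\aleph_2$. Any
given element of the type monoid of $S$ is the type of an idempotent once
$S$ is replaced by a semigroup of generalized rook matrices over it,
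which has the same type monoid. Every decomposition of the type of an
idempotent comes from an orthogonal decomposition of that idempotent.
Finally, idempotents of equal type have the form $x^*x$ and $xx^*$.

\begin{theorem}\label{T.BIS}
Neither $D^+$ nor $V(A_1)$ is the type monoid of a Boolean inverse
semigroup. Hence the least cardinality of a conical refinement monoid
that is not such a type monoid is $\aleph_1$.
\end{theorem}

\begin{proof}
We check that the proof of Proposition~\ref{P.chain} applies to a type
monoid. Let $P$ be an idempotent of type $2a$, and $L(P)$ the Boolean
algebra of idempotents below $P$. Read sums as joins, direct sums as
orthogonal joins, and $Y'/Y$ as the difference $Y'\setminus Y$. Let the
elements $x\in PSP$ play the role of endomorphisms, acting by
$Y\mapsto xYx^*$.

This action preserves joins and differences, and
$[xYx^*]=[Yx^*x]\leq[Y]$. So \eqref{d.add} and \eqref{d.quot} hold, and
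with them \eqref{d.sum} and \eqref{d.tri}. Refinement and
\eqref{d.split} are among the facts just recalled. If $xx^*$ and $x^*x$
are orthogonal, then $x_{11}=xx^*$, $x_{12}=x$, $x_{21}=x^*$ and
$x_{22}=x^*x$ serve as matrix units. Nothing else was used in that proof.
\end{proof}

\end{document}
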